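\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examps}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\bB}{{\mathbb B}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\ve}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
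\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Reduced Crossed Products beyond Almost Periodic Actions]{Strict Comparison and Selflessness for Reduced Crossed Product $C^{*}$-algebras beyond Almost Periodic Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a simple reduced crossed product of a unital $C^*$-algebra by a group with Ozawa's property PHP has strict comparison. The criterion is a covering condition on the action, which is automatic for almost periodic actions and for commutative coefficient algebras. Under this condition the crossed product is purely infinite or has stable rank one, and it is completely selfless if it is monotracial. In particular, these conclusions hold for every minimal action of a nonabelian free group on a compact space. We also construct simple monotracial crossed products by free groups that are not selfless.
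\end{abstract}

\maketitle

\section{Introduction}

A simple $C^*$-algebra has strict comparison when its traces detect the Cuntz order on positive elements. For reduced $C^*$-algebras of finitely generated free groups, this property was proved by Amrutam, Gao, Kunnawalkam Elayavalli, and Patchell \cite{AGKP25}, through Robert's notion of selflessness \cite{Rob25}. A tracial $C^*$-probability space $(B,\tau)$ is \emph{selfless} if its diagonal embedding into some ultrapower extends to a state-preserving embedding of a nontrivial reduced free product $(B,\tau)*(C,\kappa)$. Robert \cite{Rob26} has since shown that this happens exactly when $B$ is infinite-dimensional, simple, and monotracial, and has strict comparison.

Ozawa \cite{Ozw25} introduced a combinatorial condition on groups, \emph{property PHP}, under which the reduced group $C^*$-algebra is selfless, and even \emph{completely} selfless. Infinite groups with a topologically free extreme boundary have this property, as do acylindrically hyperbolic groups with trivial finite radical \cite{Ozw25} and nontrivial $C^*$-simple linear groups \cite{Vig26}. It is natural to ask which simple crossed products by these groups are equally regular. Our starting point is the following answer for almost periodic actions, that is, actions whose image in $\Aut(A)$ is precompact in the point-norm topology.

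\begin{thm}[Ohshima \cite{Ohs26}]\label{thm:ohshima}
If an infinite countable group $\Gamma$ with a topologically free extreme boundary acts almost periodically on a unital, separable, $\Gamma$-simple $C^*$-algebra $A$ with exactly one invariant tracial state, then $A\rtimes_r\Gamma$ is selfless.
\end{thm}

We replace almost periodicity by a condition that is necessary as well as sufficient. We also allow all groups with property PHP and any number of traces. Call an action $\alpha\colon\Gamma\acts A$ on a unital $C^*$-algebra \emph{covering} if, for every nonzero $a\in A_+$, there are a finite subset $G\subset\Gamma$ and elements $x_g\in A$ such that
\begin{equation}\label{eq:covering}
\sum_{g\in G}x_g^*\alpha_g(a)x_g=1.
\end{equation}
Each group element is used only once in this sum. If repetitions were permitted, the condition would just say that $A$ is $\Gamma$-simple.

\begin{thm}\label{thm:main}
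Let $\Gamma$ be a countable discrete group with property PHP, and let $\alpha\colon\Gamma\acts A$ be an action on a unital, $\Gamma$-simple $C^*$-algebra. The following are equivalent.
\begin{enumerate}
\item The action $\alpha$ is covering.
\item $A\rtimes_r\Gamma$ has strict comparison.
\item The Cuntz semigroup $W(A\rtimes_r\Gamma)$ is almost unperforated.
\end{enumerate}
Under these conditions, $A\rtimes_r\Gamma$ has stable rank one if $A$ has an invariant tracial state, and is purely infinite otherwise. If $A$ has a unique invariant tracial state $\phi$, then \textup{(1)--(3)} are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item $(A\rtimes_r\Gamma,\phi\circ E)$ is selfless.
\item $(A\rtimes_r\Gamma,\phi\circ E)$ is completely selfless.
\end{enumerate}
\end{thm}

An action of an infinite group on a $\Gamma$-simple algebra $A$ is covering if it is almost periodic, if it is approximately inner, if $W(A)$ is almost unperforated, or if $A$ is commutative (Proposition~\ref{prop:automatic}). The first case recovers Theorem~\ref{thm:ohshima}. The last gives a statement with no hypothesis on the action other than minimality.

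\begin{cor}\label{cor:commutative}
Let a countable discrete group $\Gamma$ with property PHP act minimally on a compact Hausdorff space $X$. Then $C(X)\rtimes_r\Gamma$ has strict comparison. It is purely infinite if there is no invariant probability measure, has stable rank one if there is at least one, and is completely selfless if there is exactly one.
\end{cor}

On the other hand, almost periodicity cannot simply be deleted from Theorem~\ref{thm:ohshima}, even when $\Gamma=\bF_2$ and $A$ is simple.

\begin{thm}\label{thm:counter}
Every nontrivial countable $C^*$-simple group $\Gamma$ has an action on a unital, separable, simple, monotracial $C^*$-algebra $A$ such that $A\rtimes_r\Gamma$ is simple and monotracial but does not have strict comparison. In particular, this crossed product is not selfless.
\end{thm}

The closest earlier results, besides Theorem~\ref{thm:ohshima}, concern groups with property PHP. Gao, Junge, Kunnawalkam Elayavalli, Patchell, and Robert \cite{GJEPR26} treated approximately inner actions. Bell \cite{Bel26a} proved complete selflessness for minimal, uniquely ergodic Cantor actions with dynamical comparison. Toyota \cite{Toy26} proved it for ergodic almost periodic actions whose image has connected closure. Other families of selfless crossed products appear in work of Flores, Klisse, \'O Cobhthaigh, and Pagliero \cite{FKCP26} and of Amrutam, Klisse, and Pagliero \cite{AKP26}. Stable rank one was obtained by Bell, Geffen, and Kerr \cite{BGK25} for generic actions in two classes of minimal Cantor actions of free groups.

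Corollary~\ref{cor:commutative} removes dynamical comparison and zero-dimensionality from Bell's selflessness theorem, and it gives strict comparison without unique ergodicity. For groups with property PHP, it also answers \cite[Question~6.3.1]{Gar26}, which asks whether minimal, topologically free actions with an invariant measure always give stable rank one. Our method does require property PHP, so it does not recover the selflessness of subodometer crossed products by arbitrary $C^*$-selfless groups \cite{Bel26b}.

\vspace{\baselineskip}

\noindent\textbf{Outline of the proof.}

Put $B=A\rtimes_r\Gamma$. Ozawa's construction gives isometries $V_k$ with orthogonal ranges and $V_k+V_k^*\in B^{\cU}$. Compression by $V_k$ is the expectation $E$ followed by an average of automorphisms, over which we have no control. As in \cite{Ohs26}, we form sums of such elements with coefficients $x_k\in B$. We normalize the coefficients by $E(x_k^*x_k)=1$, which makes the uncontrolled averages disappear. This takes the place of the averaging unitaries of \cite{Bel26a}.

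The covering condition provides normalized coefficients in every nonzero right ideal of $B$. A Hahn--Banach argument then shows that traces are the only obstruction to making a convex combination of the $x_kx_k^*$ small. This proves comparison with the unit. A separate ping-pong argument gives stable rank one, and cancellation yields strict comparison. Theorem~\ref{thm:counter} is proved in the appendix by an Euler class computation.

\vspace{\baselineskip}

\noindent\textbf{Notation.}

\begin{itemize}
\item $E\colon A\rtimes_r\Gamma\to A$ is the canonical faithful conditional expectation, and $\lambda_g$ are the canonical unitaries. An element $\sum_{g\in F}a_g\lambda_g$ with $F$ finite is said to be \emph{supported in $F$}. The identity of $\Gamma$ is $e$.
\item $B^{\cU}$ is the norm ultrapower of $B$, which contains $B$ diagonally. The index set of $\cU$ is arbitrary.
\item $T(B)$ is the set of tracial states of $B$, and $B^N$ is the right $B$-module of columns of length $N$.
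\end{itemize}

\section{Preliminaries}

\subsection{Cuntz comparison}

Let $B$ be a unital $C^*$-algebra. For $a,b\in M_\infty(B)_+$, write $a\precsim b$ if $x_n^*bx_n\to a$ for some sequence $(x_n)_n$. The resulting ordered semigroup $W(B)$ of classes $[a]$ is \emph{almost unperforated} if $(k+1)[a]\le k[b]$ implies $[a]\le[b]$. For $\tau\in T(B)$, put $d_\tau(a)=\lim_n(\tau\otimes\Tr)(a^{1/n})$.

A simple $B$ has \emph{strict comparison} if $a\precsim b$ whenever $b\ne0$ and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(B)$. When $T(B)=\emptyset$, this means that $B$ is purely infinite. Since traces on a simple algebra are faithful, strict comparison implies almost unperforation.

We use the following standard facts. If $\|a-b\|<\ve$, then $(a-\ve)_+\precsim b$. One has $a\precsim b$ if and only if $(a-\ve)_+\precsim b$ for all $\ve>0$. If $1_n\precsim b$, then $1_n=x^*bx$ for some $x$, and $1_n\precsim(b-\delta)_+$ for some $\delta>0$. In particular, \eqref{eq:covering} can be solved if and only if $1\precsim\bigoplus_{g\in G}\alpha_g(a)$ in $A$.

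\begin{thm}\label{thm:sr}
Let $B$ be a unital $C^*$-algebra.
\begin{enumerate}
\item \textup{\cite[Theorem~2.6]{Ror88}} If $B$ does not have stable rank one, then some $x\in B$ satisfies $\|x\|=\dist(x,\GL(B))=1$.
\item \textup{\cite[Theorem~4.3]{RW10}} If $B$ has stable rank one and $[a]+[c]\le[b]+[(c-\delta)_+]$ in $W(B)$ for some $\delta>0$, then $[a]\le[b]$.
\end{enumerate}
\end{thm}

\subsection{Property PHP}

We use Ozawa's definition \cite{Ozw25} as it is formulated in \cite{Bel26a}.

\begin{defn}\label{def:php}
A group $\Gamma$ has \emph{property PHP} if, for every finite $F\subset\Gamma$, every $\eta>0$, and all sufficiently large $n$, there are $t_i\in\Gamma$ and $C_i\subset D_i\subset\Gamma$, $1\le i\le n$, such that
\begin{enumerate}
\item the members of the indexed family consisting of $fC_i$ and $ft_i^{-1}(\Gamma\setminus D_i)$, for $f\in F$ and $1\le i\le n$, are pairwise disjoint;
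\item $\sum_i1_{D_i}+\sum_i1_{t_i^{-1}(\Gamma\setminus C_i)}\le\eta\sqrt n$ everywhere on $\Gamma$.
\end{enumerate}
\end{defn}

Such a group is infinite and $C^*$-simple \cite[Theorem~14]{Ozw25}. For a $C^*$-simple group $\Gamma$ and a unital $\Gamma$-simple algebra $A$, the crossed product $A\rtimes_r\Gamma$ is simple. If moreover $A$ has a unique invariant tracial state $\phi$, then $\phi\circ E$ is the only tracial state on $A\rtimes_r\Gamma$. See \cite[Theorem~1.8 and Remark~4.2]{BKKO17}.

\subsection{Selflessness}

A pair $(B,\tau)$ is \emph{completely selfless} if the embedding $(B,\tau)*(C,\kappa)\to B^{\cU}$ witnessing selflessness can be chosen so that, for every $C^*$-algebra $D$, the induced map into $(B\otimes_{\min}D)^{\cU}$ is continuous for the minimal tensor norm.

\begin{thm}\label{thm:selfless}
Let $B$ be a unital $C^*$-algebra with a faithful tracial state $\tau$.
\begin{enumerate}
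\item \textup{\cite[Theorem~3.1]{Rob25}, \cite[Theorem~1.1]{Rob26}} $(B,\tau)$ is selfless if and only if $B$ is infinite-dimensional, simple, and monotracial, and has strict comparison.
\item \textup{\cite[Theorem~2.6]{Rob25}} If $(B,\tau)$ is selfless, then the reduced free product $B*C_r^*(\bF_\infty)$ embeds in an ultrapower of $B$ by a map extending the diagonal embedding.
\item \textup{\cite[Theorem~13]{Ozw25}} Let $(B,\tau)\subset(\bB,\psi)$ be an inclusion of $C^*$-probability spaces. Suppose that $T\in\bB^{\cU}$ satisfies $T+T^*\in B^{\cU}$, and that $T^*bT=\tau(b)$ and $\psi^{\cU}(bTT^*b^*)=0$ for all $b\in B$. Then $(B,\tau)$ is completely selfless.
\end{enumerate}
\end{thm}

\section{Main Result}

Throughout this section, $\alpha\colon\Gamma\acts A$ is an action on a unital $C^*$-algebra and $B=A\rtimes_r\Gamma$. Except in Lemma~\ref{lem:necessary}, the group $\Gamma$ has property PHP. Given a faithful unital representation of $A$ on $\cH$, we regard $B$ as a subalgebra of $\bB=\bB(\cH\otimes\ell^2(\Gamma))$ through the regular representation.

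The first lemma is Ozawa's construction \cite[Theorem~14]{Ozw25} with coefficients. Versions of it are used in \cite[Theorem~9.2]{GJEPR26} and \cite[Theorem~5.1]{Bel26a}.

\begin{lem}\label{lem:isometries}
For every $K\in\bN$ there are an ultrafilter $\cU$, isometries $V_1,\dots,V_K\in\bB^{\cU}$, and unital completely positive maps $\Phi_k\colon A\to A^{\cU}$ such that
\begin{enumerate}
\item $V_k+V_k^*\in B^{\cU}$;
\item $V_k^*yV_l=\delta_{k,l}\Phi_k(E(y))$ for all $y\in B$;
\item $V_k^*$ is represented by a bounded net that converges strongly to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $X\subset\Gamma$, let $P(X)$ be the projection onto $\cH\otimes\ell^2(X)$. It commutes with $A$, and $\lambda_gP(X)\lambda_g^*=P(gX)$. Fix a finite set $F\ni e$ and $\eta>0$. Apply Definition~\ref{def:php} with $n=Km$, where $m\ge1/\eta$, and divide the indices into sets $I_1,\dots,I_K$ of size $m$. Define
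\begin{gather*}
W_{i,+}=P(C_i)\lambda_{t_i},\qquad W_{i,-}=P\bigl(t_i^{-1}(\Gamma\setminus D_i)\bigr)\lambda_{t_i}^*,\\
v_k=\frac1{\sqrt{2m}}\sum_{i\in I_k}(W_{i,+}+W_{i,-}),\qquad
\varphi_k=\frac1{2m}\sum_{i\in I_k}(\alpha_{t_i}^{-1}+\alpha_{t_i}).
\end{gather*}
The $W_{i,\pm}$ have orthogonal ranges. Hence $\|v_k\|\le1$, and $\|v_k^*\zeta\|\le(2m)^{-1/2}\|\zeta\|$ for $\zeta\in\cH\otimes\delta_g$ and $g\in\Gamma$.

We have
\[
\lambda_{t_i}-W_{i,+}-W_{i,-}^*=P(D_i)\lambda_{t_i}P\bigl(t_i^{-1}(\Gamma\setminus C_i)\bigr).
\]
By the Cauchy--Schwarz inequality and Definition~\ref{def:php}(2), the sum of these operators over $I_k$ has norm at most $\eta\sqrt n$. Thus $v_k+v_k^*$ is within $\eta\sqrt{2K}$ of $(2m)^{-1/2}\sum_{i\in I_k}(\lambda_{t_i}+\lambda_{t_i}^*)\in B$.

Let $y$ be supported in $F$. By Definition~\ref{def:php}(1), $W_{i,\epsilon}^*yW_{j,\epsilon'}=0$ unless $(i,\epsilon)=(j,\epsilon')$, while
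\[
W_{i,+}^*yW_{i,+}=\alpha_{t_i}^{-1}(E(y))P(t_i^{-1}C_i),\qquad
W_{i,-}^*yW_{i,-}=\alpha_{t_i}(E(y))P(\Gamma\setminus D_i).
\]
Therefore $v_k^*yv_l=0$ for $k\ne l$, and Definition~\ref{def:php}(2) gives
\[
\|v_k^*yv_k-\varphi_k(E(y))\|\le\frac{\eta\sqrt n}{2m}\|y\|\le\eta K\|y\|.
\]
Now take a cofinal ultrafilter on the directed set of pairs $(F,\eta)$, and let $V_k$ and $\Phi_k$ be represented by the $v_k$ and the $\varphi_k$.
\end{proof}

Next we transfer the covering condition from $A$ to $B$. The point is to make the set $G$ in \eqref{eq:covering} separated. This is a noncommutative analogue of the separated covering property of minimal flows \cite{GTWZ21}.

\begin{lem}\label{lem:normalize}
Suppose that $\alpha$ is covering. For every nonzero $b\in B_+$ there is $x\in B$ with $E(x^*bx)=1$.
\end{lem}

\begin{proof}
We may assume that $\|E(b)\|=1$. Put $a=(E(b)-\frac12)_+\ne0$. Choose a self-adjoint $b_0$, supported in a finite set $F_0\ni e$, with $E(b_0)=E(b)$ and $\|b-b_0\|<\frac14$. Choose a finite $L\subset\Gamma$ such that the elements $\alpha_l(a)$, $l\in L$, generate $A$ as an ideal. Take $t_i,C_i,D_i$ as in Definition~\ref{def:php} for $F=F_0L^{-1}$, with $\eta\sqrt n<n$. Then the sets $t_i^{-1}C_i$ cover $\Gamma$.

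Starting from $a_0=1$, we choose $l_i\in L$ and nonzero $a_i\in A_+$ inductively. The elements $\alpha_{t_i^{-1}l}(a)$, $l\in L$, also generate $A$ as an ideal. So for some $l_i\in L$ there is a nonzero $w\in\alpha_{t_i^{-1}l_i}(a)Aa_{i-1}$, and we set $a_i=w^*w$. Then $a_i\precsim a_{i-1}$ and $a_i\precsim\alpha_{t_i^{-1}l_i}(a)$. Hence $a_n\precsim\alpha_{t_i^{-1}l_i}(a)$ in $A$ for every $i$.

Since $\alpha$ is covering, $1\precsim\bigoplus_{\gamma\in G}\alpha_\gamma^{-1}(a_n)$ for some finite $G\subset\Gamma$. For $\gamma\in G$, choose $i=i(\gamma)$ with $t_i\gamma\in C_i$, and put $h(\gamma)=l_i^{-1}t_i\gamma\in l_i^{-1}C_i$. Then $\alpha_\gamma^{-1}(a_n)\precsim\alpha_{h(\gamma)}^{-1}(a)$.

Suppose that $fh(\gamma)=h(\gamma')$ with $f\in F_0$. Definition~\ref{def:php}(1) forces $i(\gamma)=i(\gamma')$ and $f=e$, and so $\gamma=\gamma'$. Thus $h$ is injective, and the translates $fH$, $f\in F_0\setminus\{e\}$, of $H=h(G)$ do not meet $H$. Moreover, there are $y_g\in A$ with $\sum_{g\in H}y_g^*\alpha_g^{-1}(a)y_g=1$.

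Put $x=\sum_{g\in H}a^{1/2}\lambda_gy_g$. Then $E(x^*x)=1$ and
\[
E(x^*b_0x)=\sum_{g\in H}y_g^*\alpha_g^{-1}\bigl(a^{1/2}E(b)a^{1/2}\bigr)y_g\ge\tfrac12.
\]
It follows that $E(x^*bx)\ge\frac14$, and we may replace $x$ by $xE(x^*bx)^{-1/2}$.
\end{proof}

The following lemma is the main step.

\begin{lem}\label{lem:HB}
Suppose that $\alpha$ is covering. Let $b\in M_N(B)_+$ be nonzero, with $d_\tau(b)>1$ for all $\tau\in T(B)$. Put
\[
\cM=bB^N,\qquad \cP=\{x\in\cM:E(x^*x)=1\}.
\]
Then the convex hull of $\{xx^*:x\in\cP\}$ contains an element of norm less than $1$.
\end{lem}

\begin{proof}
The set $\cM$ is a nonzero right $B$-module. Applying Lemma~\ref{lem:normalize} to $y^*y$ for a nonzero $y\in\cM$ shows that $\cP\ne\emptyset$.

Suppose that the conclusion fails. Then the convex hull is disjoint from the open convex set of self-adjoint elements with spectrum in $(-\infty,1)$. That set is stable under subtraction of positive elements, so a separating functional is positive. We obtain a state $\rho$ on $M_N(B)$ such that
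\[
\kappa\coloneqq\inf_{x\in\cP}\rho(xx^*)\ge1.
\]
For $x\in\cP$, define a positive functional on $A$ by $\sigma_x(a)=\rho(xax^*)$. Fix $x_n\in\cP$ with $\rho(x_nx_n^*)\to\kappa$.

We first find a positive functional $\sigma$ on $A$ such that
\begin{equation}\label{eq:dominate}
\sigma(1)=\kappa,\qquad \sigma(E(y^*y))\le\rho(yy^*)\quad(y\in\cM).
\end{equation}
Let $x\in\cP$, and let $y\in\cM$ satisfy $E(y^*y)\le1$. Put $r=(1-E(y^*y))^{1/2}$ and
\[
w_{g,\pm}=y\pm x\lambda_gr\in\cM\qquad(g\in\Gamma).
\]
The Fourier coefficients of $y^*x\in B$ tend to $0$ in norm as $g\to\infty$. Since $E(\lambda_g^*x^*x\lambda_g)=1$, it follows that $E(w_{g,\pm}^*w_{g,\pm})\to1$. Normalizing $w_{g,\pm}$, we see that its distance to $\cP$ tends to $0$. Hence $\liminf_g\rho(w_{g,\pm}w_{g,\pm}^*)\ge\kappa$. On the other hand,
\[
\tfrac12(w_{g,+}w_{g,+}^*+w_{g,-}w_{g,-}^*)=yy^*+xx^*-x\alpha_g(E(y^*y))x^*.
\]
Therefore
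\[
\limsup_{g\to\infty}\,(\sigma_x\circ\alpha_g)(E(y^*y))\le\rho(yy^*)+\rho(xx^*)-\kappa.
\]
Let $\sigma_n$ be a weak$^*$ cluster point of $\sigma_{x_n}\circ\alpha_g$ as $g\to\infty$, and let $\sigma$ be a weak$^*$ cluster point of $(\sigma_n)_n$. Then \eqref{eq:dominate} holds when $E(y^*y)\le1$, and hence in general by scaling.

Next we show that $\sigma$ is an invariant trace. For $x\in\cP$ and $a\in A_+$, taking $y=xa^{1/2}$ in \eqref{eq:dominate} gives $\sigma(a)\le\sigma_x(a)$. Thus $\sigma_x-\sigma$ is positive, and
\begin{equation}\label{eq:norm}
\|\sigma_x-\sigma\|=\rho(xx^*)-\kappa\qquad(x\in\cP).
\end{equation}
Let $u$ be a unitary of $A$ or one of the $\lambda_g$. Then $x_nu\in\cP$, $(x_nu)(x_nu)^*=x_nx_n^*$, and $\sigma_{x_nu}=\sigma_{x_n}\circ\Ad u$. By \eqref{eq:norm}, both $\sigma_{x_n}$ and $\sigma_{x_n}\circ\Ad u$ converge to $\sigma$. So $\sigma\circ\Ad u=\sigma$, and $\tau=\kappa^{-1}\sigma\circ E$ is a tracial state on $B$.

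Finally, the columns of $b_m=b(b+1/m)^{-1}$ belong to $\cM$. Summing \eqref{eq:dominate} over these columns gives
\[
\kappa\,(\tau\otimes\Tr)(b_m^2)\le\rho(b_m^2)\le1.
\]
Letting $m\to\infty$, we obtain $d_\tau(b)\le1/\kappa\le1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:unit}
Suppose that $\alpha$ is covering. If $b\in M_\infty(B)_+$ is nonzero and $d_\tau(b)>n$ for all $\tau\in T(B)$, then $1_n\precsim b$.
\end{prop}

\begin{proof}
First let $n=1$ and $b\in M_N(B)$. By Lemma~\ref{lem:HB}, there are $x_1,\dots,x_K\in bB^N$ with $E(x_k^*x_k)=1$, and $c_k\ge0$ with $\sum_kc_k=1$, such that $\|\sum_kc_kx_kx_k^*\|<1$. Take $V_1,\dots,V_K$ from Lemma~\ref{lem:isometries}, and put
\[
T=\sum_kc_k^{1/2}x_kV_k,\qquad R=\sum_kc_k^{1/2}x_kV_k^*.
\]
Then
\[
T^*T=\sum_kc_k\Phi_k(E(x_k^*x_k))=1,\qquad RR^*=\sum_kc_kx_kx_k^*.
\]
Thus $T$ is an isometry and $\|R\|<1$, so $z=T+R$ satisfies $z^*z\ge(1-\|R\|)^2>0$. By Lemma~\ref{lem:isometries}(1), $z=bw$ for some $w\in(B^{\cU})^N$. Hence $w_i^*b^2w_i$ is invertible in $B$ for some member $w_i$ of a family representing $w$. This gives $1\precsim b$.

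For general $n$, it suffices to apply the first case to $M_n(B)=M_n(A)\rtimes_r\Gamma$. We check that $\id\otimes\alpha$ is covering. A nonzero $a\in M_n(A)_+$ has a nonzero diagonal entry $a_0$, and $a_0\precsim a$. If $1\precsim\bigoplus_{g\in G}\alpha_g(a_0)$, then the same holds with $hG$ in place of $G$, for every $h\in\Gamma$. Taking for $G'$ a union of $n$ disjoint translates of $G$, we get $1_n\precsim\bigoplus_{g\in G'}(\id\otimes\alpha_g)(a)$.
\end{proof}

For stable rank one, we need a unitary version of Lemma~\ref{lem:normalize}.

\begin{lem}\label{lem:unitary}
Suppose that $\alpha$ is covering. For every nonzero $b\in B_+$ there is a unitary $v\in B$ such that $E(v^*bv)$ is invertible.
\end{lem}

\begin{proof}
We claim that for every finite symmetric set $F\ni e$ there is $g\in\Gamma\setminus F$ with $gFg\cap F=\emptyset$. Apply Definition~\ref{def:php} with $(|F|+1)\eta\sqrt n<n$. Condition (2) gives an index $i$ with $t_i\in C_i$ and $F\cap D_i=\emptyset$. By condition (1), $Ft_i\subset FC_i\subset t_i^{-1}D_i$. So $t_i$ and $t_iFt_i$ lie in $D_i$, and $g=t_i$ works.

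Choose $x\in B$ with $E(x^*bx)=1$, and $0<\ve<1$ with $2\ve\|b\|\|x\|^3<\frac12$. If $y$ and $y'$ are supported in $F$ and $g$ is as in the claim, then $E(\lambda_g^*y)=E(\lambda_g^*y\lambda_g^*y')=0$. Approximating $x^*b$ and $x^*$ by such elements, we find $g\in\Gamma$ for which $w=x\lambda_g$ satisfies
\[
\|E(w^*b)\|+\|E(w^*bw^*)\|<\ve/2,\qquad E(w^*bw)=1.
\]
Put $v=\exp(i\ve(w+w^*))$. Since $\|v-1-i\ve(w+w^*)\|\le2\ve^2\|x\|^2$, we have
\[
\|E(w^*bv)-i\ve\|<\ve/2+2\ve^2\|b\|\|x\|^3<\ve.
\]
Hence $m=E(w^*bv)$ is invertible. The Cauchy--Schwarz inequality for Hilbert modules gives $m^*m\le\|E(w^*bw)\|E(v^*bv)=E(v^*bv)$.
\end{proof}

As in the work of Dykema, Haagerup, and R{\o}rdam \cite{DHR97}, the next proof begins with Theorem~\ref{thm:sr}(1).

\begin{prop}\label{prop:sr}
If $\alpha$ is covering and $T(B)\ne\emptyset$, then $B$ has stable rank one.
\end{prop}

\begin{proof}
The algebra $B$ is simple and has a trace, so it is finite. If the statement fails, there is $x\in B$ with $\|x\|=\dist(x,\GL(B))=1$. By finiteness, $1-xx^*$ and $1-x^*x$ are both nonzero. Multiplying $x$ on both sides by unitaries from Lemma~\ref{lem:unitary}, we may assume that
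\[
E(xx^*)\le\theta^2,\qquad E(x^*x)\le\theta^2
\]
for some $0<\theta<1$. Take $V_1,V_2$ from Lemma~\ref{lem:isometries}, and put $p_k=V_kV_k^*$. Then
\[
p_1p_2=0,\qquad p_1xp_2=0,\qquad\|p_1x\|\le\theta,\qquad\|xp_2\|\le\theta.
\]

Let $\gamma$ be the semicircle law on $[-2,2]$, and put $f(t)=\exp(2\pi i\gamma([-2,t]))$. Then $f$ is continuous, $|f|=1$, and $\int f\,d\gamma=0$. The elements $u_k=f(V_k+V_k^*)$ are unitaries in $B^{\cU}$. By the Wold decomposition of $V_k$,
\[
(1-p_k)u_k(1-p_k)=\Bigl(\int f\,d\gamma\Bigr)(1-p_k)=0.
\]
Represent $\bB^{\cU}$ faithfully on a Hilbert space. Then $u_2$ maps the range of $1-p_2$ into that of $p_2\le1-p_1$, and $u_1$ maps the range of $1-p_1$ into that of $p_1$. Thus $u=u_1u_2$ satisfies $1-p_2\le u^*p_1u$.

Let $\xi$ be a unit vector and $t=\|(1-p_2)\xi\|$. We have
\begin{align*}
\|(u-x)\xi\|&\ge\|p_1u\xi\|-\|p_1x(1-p_2)\xi\|\ge(1-\theta)t,\\
\|(u-x)\xi\|&\ge1-\|xp_2\xi\|-\|x(1-p_2)\xi\|\ge1-\theta-t.
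\end{align*}
One of the two lower bounds is at least $(1-\theta)^2/2$. So $(u-x)^*(u-x)$ is invertible in $B^{\cU}$. Representing $u$ by contractions, we find a contraction $v\in B$ such that $x-v$ is left invertible, and hence invertible. Then $x-(1-\ve)v$ is invertible for small $\ve>0$, which contradicts $\dist(x,\GL(B))=1$.
\end{proof}

\begin{cor}\label{cor:comparison}
If $\alpha$ is covering, then $B$ has strict comparison.
\end{cor}

\begin{proof}
Let $a\in M_n(B)_+$ and $0\ne b\in M_\infty(B)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(B)$. If $T(B)=\emptyset$, then $a\precsim1_n\precsim b$ by Proposition~\ref{prop:unit}.

Otherwise, fix $\ve>0$ and put $c=(\ve1_n-a)_+$. Since $a+c$ is invertible,
\[
d_\tau(b\oplus c)>d_\tau(a)+d_\tau(c)\ge n\qquad(\tau\in T(B)).
\]
By Proposition~\ref{prop:unit}, $1_n\precsim b\oplus c$, and so $1_n\precsim b\oplus(c-\delta)_+$ for some $\delta>0$. The elements $(a-\ve)_+$ and $c$ are orthogonal in $M_n(B)$. Hence
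\[
[(a-\ve)_+]+[c]\le[1_n]\le[b]+[(c-\delta)_+].
\]
Proposition~\ref{prop:sr} and Theorem~\ref{thm:sr}(2) give $(a-\ve)_+\precsim b$. As $\ve$ is arbitrary, $a\precsim b$.
\end{proof}

In the monotracial case, selflessness now follows from Robert's theorem. A second use of Lemma~\ref{lem:isometries} makes it complete.

\begin{prop}\label{prop:complete}
Let $\phi$ be a faithful invariant tracial state on $A$, and put $\tau=\phi\circ E$. If $(B,\tau)$ is selfless, then it is completely selfless.
\end{prop}

\begin{proof}
Take $\cH=L^2(A,\phi)$, and let $\psi$ be the vector state of $\hat1\otimes\delta_e$ on $\bB$. Fix $0<\ve<1$ and a finite set $\cS\ni1$ of contractions in $B$. For $b\in\cS$, write $b^\circ=b-\tau(b)$.

The algebra $C_r^*(\Gamma)$ is infinite-dimensional, so it contains arbitrarily many orthogonal nonzero positive elements. By functional calculus we find $y\in C_r^*(\Gamma)$ and a positive contraction $c\in C_r^*(\Gamma)$ such that
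\[
cy=y,\qquad\tau(y^*y)=1,\qquad\tau(c^2)^{1/2}<\ve/4.
\]
In particular, $E(y^*y)=1$.

Let $u_1,u_2,\dots$ be the free generators of $\bF_\infty$ in $B*C_r^*(\bF_\infty)$. The subalgebras $B$ and $u_k^*Bu_k$ are free. In their free product Hilbert space, let $Q$ be the projection onto the words beginning with a letter from $u_k^*Bu_k$. Then $(1-Q)u_k^*b^\circ u_k(1-Q)=0$ and $Qc^2Q=\tau(c^2)Q$. This gives
\begin{equation}\label{eq:free1}
\|cu_k^*b^\circ u_kc\|\le2\tau(c^2)^{1/2}\|b^\circ\|<\ve\qquad(b\in\cS).
\end{equation}
The elements $u_k(yy^*-1)u_k^*$ are free and centered. By Voiculescu's inequality \cite{Voi98}, the sum of the first $K$ of them has norm at most $3\sqrt K\|yy^*-1\|$. So for some $K$,
\begin{equation}\label{eq:free2}
\Bigl\|\frac1K\sum_{k=1}^Ku_kyy^*u_k^*-1\Bigr\|<\ve.
\end{equation}
By Theorem~\ref{thm:selfless}(2), the strict inequalities \eqref{eq:free1} and \eqref{eq:free2} also hold for some unitaries $u_1,\dots,u_K$ in $B$ itself. Put $x_k=u_ky$. Since $cy=y$ and $E(y^*y)=1$, we have $\|E(x_k^*bx_k)-\tau(b)\|<\ve$ for $b\in\cS$.

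Take $V_k$ from Lemma~\ref{lem:isometries}, and put $T=K^{-1/2}\sum_kx_kV_kx_k^*$. Then $T+T^*\in B^{\cU}$, and $\psi^{\cU}(bTT^*b^*)=0$ for $b\in B$ by Lemma~\ref{lem:isometries}(3). Moreover,
\[
T^*bT=\frac1K\sum_kx_k\Phi_k\bigl(E(x_k^*bx_k)\bigr)x_k^*
\]
is within $\ve(1+\ve)+\ve<3\ve$ of $\tau(b)$ for $b\in\cS$. In particular, $\|T\|<2$. A suitable member $T_{\cS,\ve}\in\bB$ of a family representing $T$ satisfies all these relations for $b\in\cS$ up to $3\ve$. Along a cofinal ultrafilter on the pairs $(\cS,\ve)$, the elements $T_{\cS,\ve}$ define an isometry as in Theorem~\ref{thm:selfless}(3).
\end{proof}

It remains to see that the covering condition is necessary.

\begin{lem}\label{lem:necessary}
Let $\Gamma$ be any nontrivial $C^*$-simple group, and let $A$ be $\Gamma$-simple. If $W(B)$ is almost unperforated, then $\alpha$ is covering.
\end{lem}

\begin{proof}
Let $a\in A_+$ be nonzero. Since $B$ is simple, $[1]\le k[a]$ in $W(B)$ for some $k$. The algebra $C_r^*(\Gamma)$ is simple and infinite-dimensional, so by Glimm's lemma it contains a nonzero positive element $c$ with $(k+1)[c]\le[1]$. Almost unperforation gives $c\precsim a$ in $B$. Now $E(c)$ is a nonzero scalar. Hence $E(x^*ax)$ is invertible for some finite sum $x=\sum_{g\in G}\lambda_gy_g$ with $y_g\in A$. Since
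\[
E(x^*ax)=\sum_{g\in G}y_g^*\alpha_g^{-1}(a)y_g,
\]
we obtain \eqref{eq:covering}, with the set $G^{-1}$, after normalizing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:comparison} gives (1)$\Rightarrow$(2), the implication (2)$\Rightarrow$(3) was noted in Section~2, and Lemma~\ref{lem:necessary} gives (3)$\Rightarrow$(1). The algebra $B$ has a tracial state exactly when $A$ has an invariant one. So the dichotomy follows from Proposition~\ref{prop:sr} and from (2).

Suppose that $\phi$ is the unique invariant tracial state. It is faithful by $\Gamma$-simplicity, and $B$ is infinite-dimensional, simple, and monotracial. Thus (2)$\Leftrightarrow$(4) by Theorem~\ref{thm:selfless}(1), and (4)$\Leftrightarrow$(5) by Proposition~\ref{prop:complete}.
\end{proof}

\section{Examples}

We now verify the covering condition for several classes of actions. Case (1) below, together with Theorem~\ref{thm:main}, proves Corollary~\ref{cor:commutative}. Case (3) is a weak form of the corona factorization property \cite{OPR12}.

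\begin{prop}\label{prop:automatic}
Let $\alpha$ be an action of an infinite group $\Gamma$ on a unital, $\Gamma$-simple $C^*$-algebra $A$. Then $\alpha$ is covering in each of the following cases.
\begin{enumerate}
\item $A$ is commutative.
\item For all $a\in A_+$ and $\ve>0$, infinitely many $h\in\Gamma$ satisfy $(a-\ve)_+\precsim\alpha_h(a)$. This holds if $\alpha$ is almost periodic, is approximately inner, or has infinite kernel.
\item Whenever $m\in\bN$ and $y_1,y_2,\ldots\in W(A)$ satisfy $[1]\le my_j$ for all $j$, one has $[1]\le y_1+\dots+y_k$ for some $k$. This holds if $W(A)$ is almost unperforated.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a\in A_+$ be nonzero, and fix $0<\ve<\|a\|$. By $\Gamma$-simplicity there are $g_1,\dots,g_m\in\Gamma$, possibly with repetitions, such that $1\precsim\bigoplus_j\alpha_{g_j}((a-\ve)_+)$. Let $G$ be the set of the $g_j$.

(1) The elements $\alpha_g(a)$, $g\in G$, have no common zero on the spectrum, so their sum is invertible.

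(2) Choose $h_j$ with $(a-\ve)_+\precsim\alpha_{h_j}(a)$ so that the products $g_jh_j$ are distinct. Then $1\precsim\bigoplus_j\alpha_{g_jh_j}(a)$.

If $\alpha$ is almost periodic, the orbit of $a$ is precompact, and so $\|\alpha_h(a)-a\|<\ve$ for infinitely many $h$. If $\alpha_h$ is approximately inner or trivial, then $a\precsim\alpha_h(a)$.

(3) Take pairwise disjoint translates $h_1G,h_2G,\dots$, and put $y_j=\sum_{g\in h_jG}[\alpha_g(a)]$. Then $[1]\le my_j$ for all $j$, and the hypothesis gives \eqref{eq:covering}.

For the last assertion, note that $[1]\le my_j$ for all $j$ implies $(m+1)[1]\le m(y_1+\dots+y_{m+1})$.
\end{proof}

\begin{examps}
\begin{enumerate}
\item Let two generators of $\bF_3$ act on $S^2$ by rotations generating a dense subgroup of $\SO(3)$, and let the third act by an arbitrary homeomorphism $T$. The action is minimal, and normalized area is the only possible invariant probability measure. Thus $C(S^2)\rtimes_r\bF_3$ is completely selfless if $T$ preserves area, and purely infinite if it does not. The action is not almost periodic when, for instance, $T$ has positive entropy.

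\item Boldrini and Prasad \cite{BP26} constructed minimal Cantor actions of $\bF_\infty$ without dynamical comparison, some with an invariant measure and some without. All their crossed products have strict comparison. They have stable rank one in the first case and are purely infinite in the second.

\item Let $\bF_2$ act on a compact space $X$ so that one generator is a minimal homeomorphism. Then $C(X)\rtimes_r\bF_2$ has strict comparison, whatever the mean dimension of that homeomorphism and whatever the set of invariant measures.

\item Let $A$ be unital, simple, and monotracial, with strict comparison. By Proposition~\ref{prop:automatic}(3), \emph{every} action on $A$ of a countable group with property PHP has a completely selfless crossed product. This applies to all such actions on UHF algebras, on $\cZ$, and on $C_r^*(\bF_2)$.
\end{enumerate}
\end{examps}

\section{Appendix}

This appendix contains the proof of Theorem~\ref{thm:counter}. We twist a minimal action on an infinite product of spheres by line bundles, in such a way that the translates of one line bundle have nonzero Euler class. The use of Euler classes to obstruct comparison goes back to Villadsen \cite{Vil99}. Their detection by a system of distinct representatives is due to R{\o}rdam \cite{Ror03}.

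\subsection{An action on finite subsets}

Let a group $H$ act on a set $V$. A \emph{cocycle} is a map $c$ from $H$ to the finite subsets of $V$ with $c(gh)=c(g)\sd gc(h)$, where $\sd$ is symmetric difference. It defines an action $h*I=hI\sd c(h)$ of $H$ on the finite subsets of $V$. Fix a countable dense subgroup $R$ of $\SO(3)$.

\begin{lem}\label{lem:cube}
Let $\Gamma$ be a countably infinite group. There are a free group $\bF$ with a countable basis $J$, an action of $\Delta=\Gamma*\bF$ on a countable set $V$, a cocycle $c$ with $c(g)=\emptyset$ for $g\in\Gamma$, and a point $v_0\in V$ with the following properties.
\begin{enumerate}
\item Each $t\in J$ is labelled by a nonempty finite set $K_t\subset V$ and an element $r_t\in R^{K_t}$, and every such pair occurs as a label. The element $t$ fixes $K_t$ pointwise, and $c(t)\cap K_t=\emptyset$.
\item $\Delta$ acts faithfully on $V$.
\item There is an injection $\nu\colon\Delta\to V$ with $\nu(\delta)\in\delta*\{v_0\}$ for all $\delta\in\Delta$.
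\end{enumerate}
\end{lem}

\begin{proof}
Start with $H=V=\Gamma$, the translation action, the empty cocycle, $v_0=e$, and $\nu=\id$. We describe an extension step for data $(H,V,c,\nu)$ satisfying (3).

Let $J'$ contain one new letter $t$ for each pair $(K_t,r_t)$ with $K_t\subset V$ nonempty and finite and $r_t\in R^{K_t}$. Put $H'=H*\bF(J')$. Its Bass--Serre tree has vertex set $H'/H$ and, for each $(h,t)\in H'\times J'$, an edge joining $hH$ to $htH$. The induced set $H'\times_HV$ is the disjoint union of copies $V_u=\{[h,v]:v\in V\}$ of $V$, one for each vertex $u=hH$. Along each edge $(h,t)$, glue $[h,k]$ to $[ht,k]$ for all $k\in K_t$, and call the quotient $H'$-set $X$. Because the graph is a tree, each $V_u$ embeds in $X$. For the same reason, if $u\ne u'$, then every point of $V_u\cap V_{u'}$ is glued along the first edge of the geodesic from $u$ to $u'$. We identify $V$ with $V_H$. Then $t$ fixes $K_t$ pointwise.

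For each edge $f=(h,t)$, let $Y_f=\{f\}\times K_t$. The group $H'$ acts freely on $Y=\bigsqcup_fY_f$ by translating $h$. Put $V'=X\sqcup Y$. By the universal property of the free product, $c$ extends uniquely to a cocycle on $H'$ with $c(t)=Y_{(e,t)}$ for $t\in J'$.

We now extend $\nu$. Let $u\ne H$ be a vertex, and let $f(u)$ be the last edge of the geodesic from $H$ to $u$. Let $V_u^\circ$ be the set of points of $V_u$ that are not glued along $f(u)$. Then $|V_u\setminus V_u^\circ|=|Y_{f(u)}|$. The sets $V_H$, $V_u^\circ$, and $Y_{f(u)}$, for all $u\ne H$, are pairwise disjoint.

Write $u=wH$, where $w=h_1t_1^{\epsilon_1}\cdots h_mt_m^{\epsilon_m}$ is reduced, with $h_i\in H$, $t_i\in J'$, and $\epsilon_i=\pm1$. Expand $c(w)$ by the cocycle identity. The letter $t_i^{\epsilon_i}$ contributes $Y_f$, where $f$ is the $i$th edge of the geodesic from $H$ to $u$. The letter $h_i$ contributes a subset of $V_{u'}$ for a vertex $u'\ne u$ on that geodesic. Hence $c(w)$ contains $Y_{f(u)}$ and is disjoint from $V_u^\circ$.

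For $h\in H$ we have
\[
(wh)*\{v_0\}=w\bigl(h*\{v_0\}\bigr)\sd c(w),\qquad w\bigl(h*\{v_0\}\bigr)\subset V_u.
\]
So $(wh)*\{v_0\}$ contains $Y_{f(u)}$, and it contains $w\nu(h)$ whenever this point lies in $V_u^\circ$. In that case put $\nu(wh)=w\nu(h)$. At most $|Y_{f(u)}|$ elements $h$ remain, and for these we choose distinct points $\nu(wh)\in Y_{f(u)}$. This extends $\nu$ to an injection on $H'$ satisfying (3).

Repeat this step countably many times and take the union. Property (1) holds because every finite subset of the union is present at some stage. Property (2) holds because each $H'$ acts freely on its set $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

\begin{proof}
Take the data of Lemma~\ref{lem:cube}. Let $Z=(S^2)^V$, and let $\mu$ be the product of the normalized area measures. Define an action $T$ of $\Delta$ on $Z$ by $(T_gz)_{gv}=z_v$ for $g\in\Gamma$ and, for $t\in J$,
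\[
(T_tz)_{tv}=
\begin{cases}
r_t(v)z_v&\text{if }v\in K_t,\\
-z_v&\text{if }tv\in c(t),\\
z_v&\text{otherwise.}
\end{cases}
\]
This action preserves $\mu$. For every finite $K\subset V$, each element of $R^K$ is induced on the coordinates in $K$ by some $T_t$. Hence $\bF$ acts minimally on $Z$, and $\mu$ is its only invariant probability measure. Each $\delta\ne e$ moves some $v\in V$, and at a fixed point of $T_\delta$ the coordinate $z_{\delta v}$ is determined by $z_v$. So the fixed point set of $T_\delta$ is $\mu$-null, and therefore nowhere dense.

Let $L_v$ be the pullback of the Hopf line bundle along the $v$th coordinate, and put $L_I=\bigotimes_{v\in I}L_v$ for finite $I\subset V$. Rotations of $S^2$ have degree $1$ and the antipodal map has degree $-1$. Thus
\[
L_{c(t)}\otimes(T_t^{-1})^*L_I\cong L_{t*I}\qquad(t\in J).
\]
Let $D=C(Z,\bK)$. For a line bundle $L$, the Hilbert bundle $L\otimes\ell^2$ is trivial. Tensoring with $L$ therefore defines a $C(Z)$-linear automorphism $m_L$ of $D$. Define $\beta\colon\Delta\acts D$ by
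\[
\beta_g(d)=d\circ T_g^{-1}\quad(g\in\Gamma),\qquad
\beta_t(d)=m_{L_{c(t)}}(d\circ T_t^{-1})\quad(t\in J).
\]
If a projection $q\in D$ has range isomorphic to $L_I$, then $\beta_\delta(q)$ has range isomorphic to $L_{\delta*I}$ for every $\delta\in\Delta$.

Let $p\in D$ be a constant rank-one projection, and let $\Lambda\supset\bF$ be the kernel of the retraction $\Delta\to\Gamma$. Put
\[
A=p(D\rtimes_{\beta,r}\Lambda)p.
\]
Since $\Gamma$ fixes $p$, the formula $\alpha_g(d\lambda_\delta)=\beta_g(d)\lambda_{g\delta g^{-1}}$ restricts to an action of $\Gamma$ on $A$. The algebra $A$ is unital and separable. It is simple by the theorem of Archbold and Spielberg \cite{AS94}, because $\Lambda$ acts minimally and topologically freely on the spectrum $Z$ of $D$.

We check that $A$ is monotracial. It is the closed span of the spaces $A_\delta=pD\lambda_\delta p$, $\delta\in\Lambda$. Here $A_e=C(Z)$, and each $A_\delta$ is the section space of a line bundle. For $x\in A_\delta$ and $f\in C(Z)$,
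\[
xf=(f\circ T_\delta^{-1})x,\qquad x^*x=(xx^*)\circ T_\delta.
\]
By the second identity and polarization, the composition of $\mu$ with the canonical expectation onto $C(Z)$ is a trace.

Conversely, let $\tau\in T(A)$. Choose finitely many $x_i\in A_\delta$ with $\sum_ix_ix_i^*=1$. Then also $\sum_ix_i^*x_i=1$, and $\tau(f\circ T_\delta^{-1})=\sum_i\tau(x_ifx_i^*)=\tau(f)$. Hence $\tau|_{C(Z)}=\mu$. Now let $\delta\ne e$ and $x\in A_\delta$. If $f\ge0$ is supported in an open set disjoint from its image under $T_\delta$, then $\tau(fx)=\tau(f^{1/2}xf^{1/2})=0$. By a partition of unity, $\tau(fx)=0$ whenever the support of $f$ avoids the fixed points of $T_\delta$. Those points form a null set, so $\tau(x)=0$ by the Cauchy--Schwarz inequality. Thus $\tau$ is unique. As $\Gamma$ is $C^*$-simple, $A\rtimes_r\Gamma$ is simple and monotracial as well.

Finally, we show that $\alpha$ is not covering. Let $q\in D$ be a projection with range isomorphic to $L_{v_0}$. Choose a nonzero $s\in qDp$, and put $a=s^*s\in A$. Suppose that \eqref{eq:covering} holds for $a$. Approximate each $x_g$ by a finite sum $\sum_\delta\lambda_\delta d_{g,\delta}$ with $\delta\in\Lambda$ and $d_{g,\delta}\in Dp$, and apply the canonical expectation onto $D$. We find that
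\[
\sum_{g,\delta}d_{g,\delta}^*\,\beta_{\delta^{-1}g}(s^*s)\,d_{g,\delta}
\]
is invertible in $pDp$. The elements $\delta^{-1}g$ in this sum are distinct, and they form a finite set $\Omega\subset\Delta$. The operators $\beta_{\delta^{-1}g}(s)d_{g,\delta}$ therefore define a nowhere vanishing section of
\[
\bigoplus_{\gamma\in\Omega}L_{\gamma*\{v_0\}}.
\]

Restrict this bundle to a finite subproduct $(S^2)^{V_1}$, where $V_1$ contains all the sets $\gamma*\{v_0\}$, $\gamma\in\Omega$. The cohomology ring of this subproduct is $\bZ[\xi_v:v\in V_1]/(\xi_v^2:v\in V_1)$, where $\xi_v$ is the first Chern class of $L_v$. The Euler class of the bundle is
\[
\prod_{\gamma\in\Omega}\ \sum_{v\in\gamma*\{v_0\}}\xi_v.
\]
All coefficients in its expansion are nonnegative, and by Lemma~\ref{lem:cube}(3) the square-free monomial $\prod_{\gamma\in\Omega}\xi_{\nu(\gamma)}$ occurs. So the Euler class is nonzero, which rules out a nowhere vanishing section.

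Thus $\alpha$ is not covering. By Lemma~\ref{lem:necessary}, $W(A\rtimes_r\Gamma)$ is not almost unperforated. Hence $A\rtimes_r\Gamma$ does not have strict comparison, and it is not selfless.
\end{proof}

\end{document}
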